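\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ch}{\chi_{\ell}}
\newcommand{\stepname}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\title{\bfseries A short proof that elementary graphs are chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{elementary} if it has a red--blue edge colouring without a monochromatic
induced path on three vertices. Narayanan, Vasudevan and Somasundaram recently showed, using the
Maffray--Reed structure theorem, that the choice number of such a graph equals its clique number.
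We give a short proof that works directly with the red--blue colouring. An observation about
shortest red paths replaces the structure theorem, and no saturation argument is needed. The only
results assumed are the theorems of Hall, K\H{o}nig and Galvin.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while multigraphs are allowed parallel edges. Given a list $L(v)$ of
colours at each vertex $v$ of a graph $G$, an \emph{$L$-colouring} is a proper vertex colouring in
which each vertex takes a colour from its own list. If one exists for all lists of size $k$, then
$G$ is \emph{$k$-choosable}. The smallest such $k$ is the \emph{choice number} $\ch(G)$
\cite{ERT80,Viz76}. Always $\omega(G)\le\chi(G)\le\ch(G)$, and $G$ is \emph{chromatic-choosable}
when the second inequality is an equality.

A graph is \emph{elementary} if it has a red--blue edge colouring in which no induced three-vertex
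path is monochromatic. These graphs arose in the work of Chv\'atal and Sbihi \cite{CS88} on
claw-free perfect graphs. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Narayanan, Vasudevan and Somasundaram \cite{NVS26}]\label{thm:main}
If $G$ is elementary, then $\ch(G)=\chi(G)=\omega(G)$.
\end{theorem}

This is a case of the conjecture of Gravier and Maffray \cite{GM98} that all claw-free graphs are
chromatic-choosable, and it extends Galvin's theorem \cite{Gal95}. It had been established for
$\omega\le3$ in \cite{GM97} and for $\omega\le4$ in \cite{GMP16}, and the general statement was
announced in the earlier preprint \cite{VSG23}. Mishra, Narayanan and Shankar \cite{MNS26} have
since extended it to all claw-free perfect graphs. The treatments of elementary graphs in
\cite{VSG23,NVS26,MNS26} all rest on the theorem of Maffray and Reed \cite{MR99}, which
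represents these graphs as augmented line graphs of bipartite multigraphs.

We owe the recolouring strategy to \cite{NVS26}: remove one end of each pair in a matching of
non-edges, copy the list of a vertex chosen by minimising a surplus, and repair the resulting
colouring with Hall's theorem. Our Lemma~\ref{lem:surplus} is a form of their Deficiency Lemma. Its
proof follows the argument of Erd\H{o}s, Rubin and Taylor \cite{ERT80} for $K_{2,\dots,2}$; see
also \cite[Lemma~3.1]{GMP16}. The pair of cliques in Lemma~\ref{lem:structure} plays the part of a
Maffray--Reed augment.

The new ingredient is Lemma~\ref{lem:path}, which produces this pair straight from the definition.
It removes both directions of the Maffray--Reed theorem from the proof, together with the analysis
of representations. The colouring argument also becomes shorter. Minimising the number of
non-edges makes the Saturation Lemma of \cite{NVS26} unnecessary, and copying the chosen list onto
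a whole side replaces the enlargement of a deficient set by a direct count.

\subsection{Overview of the proof}

Consider the components formed by the red edges and those formed by the blue edges. When all of
them are cliques, the graph is the line graph of a bipartite multigraph and Galvin's theorem
applies. Any other component consists of two cliques $X$ and $Y$, and a vertex outside it sees
exactly $X$, exactly $Y$, or nothing. We shrink this component to a single clique, give all of $X$
one common list, and colour the new graph by minimality. The colours on that clique certify that
enough colours remain to colour $X\cup Y$ from its original lists.

\subsection{Notation}

The union of the lists $L(v)$ over $v\in S$ is denoted by $L(S)$, the set of colours that a
colouring $f$ uses on $S$ by $f(S)$, and the subgraph induced by $S$ by $G[S]$. A \emph{non-edge}
is a pair of distinct non-adjacent vertices. A \emph{red component} is the vertex set of a
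component of the spanning subgraph formed by the red edges; it may be a single vertex. Red paths,
red neighbours and red distance refer to the same subgraph. The blue notions are analogous.

\section{Main tools}\label{sec:tools}

We quote three classical results.

\begin{theorem}[Hall \cite{Hall35}]
If $|R(W)|\ge|W|$ for every set $W$ of vertices, then the vertices can be given pairwise distinct
colours from the lists $R$.
\end{theorem}

\begin{theorem}[K\H{o}nig \cite{Kon31}]
A bipartite graph with $n$ vertices and no independent set of more than $k$ vertices has a
matching with at least $n-k$ edges.
\end{theorem}

\begin{theorem}[Galvin \cite{Gal95}]
The line graph of a bipartite multigraph with maximum degree at most $k$ is $k$-choosable.
\end{theorem}

Hall's theorem enters through the next lemma.

\begin{lemma}\label{lem:surplus}
Let the vertices of a graph $J$ be partitioned into $X$ and $Y$, and let $M$ be a set of $\mu$
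disjoint non-edges between $X$ and $Y$. Call a vertex \emph{free} if it lies in no pair of $M$.
Suppose that the lists $R$ have size at least $|X|$ on $X$ and at least $|Y|$ on $Y$, and that
\begin{equation}\label{eq:surplus}
|R(T)|\ge|T|+\mu\qquad\text{for every nonempty set $T$ of free vertices.}
\end{equation}
Then $J$ has an $R$-colouring.
\end{lemma}

\begin{proof}
If the two lists of some pair of $M$ share a colour, use it on that pair, delete the pair, and
remove the colour from all other lists. Each of $|X|$, $|Y|$ and $\mu$ drops by one, so the
hypotheses persist and induction on $\mu$ finishes the colouring.

Otherwise we check Hall's condition for a nonempty set $W$. If $W$ contains a pair of $M$, then
$|R(W)|\ge|X|+|Y|\ge|W|$. If not, all but at most $\mu$ vertices of $W$ are free. Then
$|R(W)|\ge|W|$ follows from \eqref{eq:surplus} when $W$ has a free vertex, and from
$|X|,|Y|\ge\mu$ when it has none.
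\end{proof}

\section{Main results: elementary graphs}\label{sec:elementary}

Let $G$ be elementary, and fix a red--blue edge colouring as in the definition. The condition on
this colouring says precisely that
\begin{equation}\label{eq:rule}
\text{the red neighbours of each vertex form a clique, and so do its blue neighbours.}\tag{$*$}
\end{equation}

\subsection*{The structure of a red component}

\begin{lemma}\label{lem:path}
Let $uu'$ be a non-edge inside a red component $C$. Then every vertex of $C$ is joined to $u$ or
to $u'$ by a blue path of length at most two in $G[C]$.
\end{lemma}

\begin{proof}
On any shortest red path $v_0v_1\dots v_m$, the pair $v_iv_j$ is a blue edge whenever $j-i$ is
positive and even. Indeed, such a pair cannot be a red edge, so it suffices to show adjacency.
This follows from \eqref{eq:rule} at $v_{i+1}$ if $j-i=2$, and from induction and \eqref{eq:rule}
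at $v_{i+2}$ if $j-i>2$.

Let $P$ be a shortest red path from $u$ to $u'$. Its ends are non-adjacent, so its length is odd.
Hence each vertex of $P$ is one of $u,u'$ or a blue neighbour of one of them. It remains to show
that every $w\in C$ outside $P$ has a blue neighbour on $P$. We argue by induction on the red
distance $\delta$ from $w$ to $P$.

Let $\delta=1$, and suppose that $w$ has no blue neighbour on $P$. By \eqref{eq:rule}, if a vertex
of $P$ is a red neighbour of $w$, then so are the vertices next to it on $P$. Thus both $u$ and
$u'$ are red neighbours of $w$, contrary to \eqref{eq:rule}.

Let $\delta\ge2$, and let $w'$ lie two steps from $w$ on a shortest red path to $P$, so that $ww'$
is blue. If $w'$ is on $P$, we are done. Otherwise $w'$ has a blue neighbour $v$ on $P$ by
induction. Then $wv$ is an edge by \eqref{eq:rule}, and it is blue because $\delta>1$.
\end{proof}

\begin{lemma}\label{lem:structure}
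A red component $C$ that is not a clique can be partitioned into two cliques $X$ and $Y$ such that
the neighbourhood in $C$ of every vertex outside $C$ is $X$, $Y$ or $\varnothing$.
\end{lemma}

\begin{proof}
All edges leaving $C$ are blue. So, by \eqref{eq:rule}, the neighbourhood in $C$ of an outside
vertex is a union of blue components of $G[C]$. It is also a clique, and hence is not all of $C$.

Suppose that $G[C]$ has more than one blue component. By Lemma~\ref{lem:path} it has exactly two,
and every non-edge in $C$ meets both. They are therefore cliques, and we take them as $X$ and $Y$.

Suppose instead that $G[C]$ has just one blue component. Then no edge leaves $C$, and we need only
show that the complement of $G[C]$ is bipartite. If it is not, it has a chordless odd cycle
$w_1\dots w_m$, with indices read modulo $m$. By Lemma~\ref{lem:path} and \eqref{eq:rule}, the
vertex $w_3$ is adjacent in $G$ to $w_1$ or $w_2$, so $m\ge5$. The $m-3$ edges of $G$ from $w_i$
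to $w_{i+2},w_{i+3},\dots,w_{i-2}$ alternate in colour, by \eqref{eq:rule}. Since $m-3$ is even,
$w_iw_{i+2}$ and $w_iw_{i-2}$ have different colours for every $i$. Thus the edges $w_iw_{i+2}$
form a cycle of odd length $m$ whose colours alternate, which is impossible.
\end{proof}

In this situation $X$ and $Y$ are nonempty. Write $N_X$ and $N_Y$ for the sets of outside vertices
whose neighbourhood in $C$ is $X$ and $Y$, respectively. All of $N_X$ lies in the blue
neighbourhood of any one vertex of $X$, so $X\cup N_X$ is a clique. Likewise $Y\cup N_Y$ is a
clique.

\subsection*{The minimal counterexample}

Fix $k\ge1$. For Theorem~\ref{thm:main} it is enough to show that elementary graphs with
$\omega\le k$ are $k$-choosable. Suppose not. From now on, $G$ is a counterexample with the fewest
non-edges, and $L$ is an assignment of lists of size $k$ admitting no $L$-colouring.

\begin{lemma}\label{lem:shrink}
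Let $C=X\cup Y$ be as in Lemma~\ref{lem:structure}, and let $V\subseteq Y$ satisfy $|X|+|V|\le k$.
Form $G'$ from $G$ by deleting $Y\setminus V$ and adding all missing edges between $X$ and $V$.
Then $G'$ is $k$-choosable.
\end{lemma}

\begin{proof}
Make the edges between $X$ and $V$ red and the edges inside $X$ or inside $V$ blue, and keep all
other edge colours. A vertex of $X$ now has its red neighbours in the clique $V$ and its blue
neighbours in the clique $X\cup N_X$. For a vertex of $V$, the corresponding cliques are $X$ and
$V\cup N_Y$. No other vertex gains a neighbour of either colour. So \eqref{eq:rule} holds and $G'$
is elementary.

A clique of $G'$ meeting both $X$ and $V$ lies in $X\cup V$, and every other clique is a clique of
$G$. Hence $\omega(G')\le k$. Finally, $G'$ has fewer non-edges than $G$, since those inside $C$
have disappeared. The choice of $G$ gives the result.
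\end{proof}

\begin{proposition}\label{prop:cliques}
All red components and all blue components of $G$ are cliques.
\end{proposition}

\begin{proof}
By symmetry, suppose that a red component $C$ is not a clique, and take $X,Y$ from
Lemma~\ref{lem:structure}. If $|C|\le k$, then Lemma~\ref{lem:shrink} with $V=Y$ gives a
$k$-choosable supergraph of $G$, a contradiction. So $\mu=|C|-k$ is positive. By K\H{o}nig's
theorem, applied to the complement of $G[C]$, there is a set $M$ of exactly $\mu$ disjoint
non-edges between $X$ and $Y$. Let $U\subseteq X$ and $V\subseteq Y$ be the sets of free vertices,
and put $r=|U|$ and $s=|V|$. Since $X\cup N_X$ and $Y\cup N_Y$ are cliques, we have
\[
|X|=\mu+r,\qquad |Y|=\mu+s,\qquad k=\mu+r+s,\qquad |N_X|\le s,\qquad |N_Y|\le r.
\]

\stepname{Choose a list to copy.}
For a nonempty set $S$ contained in $U$ or in $V$, let
\[
d(S)=\begin{cases}|L(S)|+r-|S|&\text{if }S\subseteq U,\\
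                  |L(S)|+s-|S|&\text{if }S\subseteq V.\end{cases}
\]
Choose $S$ with $d(S)$ minimum. Exchanging the two sides if necessary, assume that $S\subseteq U$,
and pick $z\in S$. (If there are no free vertices, take any $z\in X$; then $S$ will not be needed.)

\stepname{Colour the smaller graph.}
As $|X|+|V|=k$, the graph $G'$ of Lemma~\ref{lem:shrink} is $k$-choosable. Give every vertex of $X$
the list $L(z)$, leave the other lists unchanged, and let $f$ be a colouring of $G'$ from these
lists. Set
\[
R(x)=L(x)\setminus f(N_X)\quad(x\in X),\qquad R(y)=L(y)\setminus f(N_Y)\quad(y\in Y).
\]
An $R$-colouring of $G[C]$, together with $f$ outside $C$, would be an $L$-colouring of $G$.

\stepname{Recolour the component.}
The lists $R$ have size at least $k-s=|X|$ on $X$ and at least $k-r=|Y|$ on $Y$. To apply
Lemma~\ref{lem:surplus}, it remains to verify \eqref{eq:surplus}. Let $T=A\cup B$ be nonempty,
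where $A\subseteq U$ and $B\subseteq V$. If $B=\varnothing$, then $|R(T)|\ge|X|\ge|T|+\mu$. So
assume that $B\ne\varnothing$.

\smallskip
\emph{Case 1: $A\cap S=\varnothing$.}
Here $r-|S|\ge|A|$ and $|L(S)|\ge k$, so
\[
|L(B)|+s-|B|=d(B)\ge d(S)\ge k+|A|.
\]
Therefore $|R(T)|\ge|L(B)|-r\ge k-r-s+|A|+|B|=|T|+\mu$.

\smallskip
\emph{Case 2: $A\cap S\ne\varnothing$.}
From $z\in S$ and $d(S)\le d(A\cap S)$ we get
\[
|L(z)\setminus L(A)|\le|L(S)|-|L(A\cap S)|\le|S\setminus A|\le r-|A|.
\]
On the clique $X\cup B$ of $G'$, the colouring $f$ uses $\mu+r+|B|$ different colours. Those on $B$
belong to $R(B)$. Those on $X$ belong to $L(z)\setminus f(N_X)$, so all but at most $r-|A|$ of them
belong to $L(A)\setminus f(N_X)=R(A)$. Hence
\[
|R(T)|\ge\mu+r+|B|-(r-|A|)=|T|+\mu.
\]

Lemma~\ref{lem:surplus} now gives an $R$-colouring of $G[C]$, and so an $L$-colouring of $G$, a
contradiction.
\end{proof}

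\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define a bipartite multigraph $H$ with the red components of the counterexample $G$ on one side
and its blue components on the other. For each vertex $v$ of $G$, put an edge between the red
component and the blue component that contain $v$. By Proposition~\ref{prop:cliques}, two vertices
of $G$ are adjacent exactly when they share a red or a blue component, so $G$ is the line graph
of $H$. The components are cliques, so $H$ has maximum degree at most $k$. By Galvin's theorem $G$
is $k$-choosable, a contradiction. Thus $\ch\le\omega$ for every elementary graph, and
$\omega\le\chi\le\ch$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{CS88}
V.~Chv\'atal and N.~Sbihi,
\emph{Recognizing claw-free perfect graphs},
J.~Combin.\ Theory Ser.~B 44 (1988), 154--176.

\bibitem{ERT80}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor,
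\emph{Choosability in graphs},
Congr.\ Numer.\ 26 (1980), 125--157.

\bibitem{Gal95}
F.~Galvin,
\emph{The list chromatic index of a bipartite multigraph},
J.~Combin.\ Theory Ser.~B 63 (1995), 153--158.

\bibitem{GM97}
S.~Gravier and F.~Maffray,
\emph{Choice number of 3-colorable elementary graphs},
Discrete Math.\ 165/166 (1997), 353--358.

\bibitem{GM98}
S.~Gravier and F.~Maffray,
\emph{Graphs whose choice number is equal to their chromatic number},
J.~Graph Theory 27 (1998), 87--97.

\bibitem{GMP16}
S.~Gravier, F.~Maffray and L.~Pastor,
\emph{On the choosability of claw-free perfect graphs},
Graphs Combin.\ 32 (2016), 2393--2413.

\bibitem{Hall35}
P.~Hall,
\emph{On representatives of subsets},
J.~London Math.\ Soc.\ 10 (1935), 26--30.

\bibitem{Kon31}
D.~K\H{o}nig,
\emph{Gr\'afok \'es m\'atrixok},
Mat.\ Fiz.\ Lapok 38 (1931), 116--119.

\bibitem{MR99}
F.~Maffray and B.~Reed,
\emph{A description of claw-free perfect graphs},
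J.~Combin.\ Theory Ser.~B 75 (1999), 134--156.

\bibitem{MNS26}
S.~Mishra, N.~Narayanan and U.~Shankar,
\emph{Claw-free perfect graphs are chromatic-choosable},
arXiv:2611.01068, 2026.

\bibitem{NVS26}
N.~Narayanan, N.~K. Vasudevan and K.~Somasundaram,
\emph{Elementary graphs are chromatic-choosable},
arXiv:2610.16258, 2026.

\bibitem{VSG23}
N.~K. Vasudevan, K.~Somasundaram and J.~Geetha,
\emph{Every elementary graph is chromatic choosable},
arXiv:2312.00430, 2023.

\bibitem{Viz76}
V.~G. Vizing,
\emph{Coloring the vertices of a graph in prescribed colors} (Russian),
Diskret.\ Analiz 29 (1976), 3--10.

\end{thebibliography}
\end{document}
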